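\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title{The exact Weisfeiler-Lehman dimension of the spectra of symmetric powers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-th symmetric power of a graph records the moves of $k$ indistinguishable particles on distinct vertices. Alzaga, Iglesias and Pignol proved that its spectrum is determined by the $2k$-dimensional Weisfeiler-Lehman (WL) method. We ask for the least dimension with this property.

We prove that the answer is $2k-2$ for every $k\geq 2$. This dimension is already needed for graphs of bounded degree with $O(k)$ vertices. It follows that for each $k\geq 3$ there are two graphs whose symmetric powers first fail to be cospectral at the $k$-th one. For the Laplacian spectrum of the $k$-th symmetric power, the least dimension is $2k$.
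\end{abstract}

\section{Introduction}

The spectrum of a graph counts the closed walks of one particle. To obtain finer invariants, Audenaert, Godsil, Royle and Rudolph \cite{AGRR} let $k$ particles walk on a graph $G$, with no two on the same vertex. The configurations form the $k$-th symmetric power $G^{\{k\}}$, also called the $k$-token graph. They proved that strongly regular graphs with equal parameters have cospectral symmetric squares, while the symmetric cube separated every pair they tested.

No fixed $k$ gives a complete invariant. This was shown by Barghi and Ponomarenko \cite{BP} and by Alzaga, Iglesias and Pignol \cite{AIP}. The main theorem of \cite{AIP} says that the spectrum of $G^{\{k\}}$ is determined by the $2k$-dimensional Weisfeiler-Lehman (WL) algorithm. Smith \cite{Smith} extended the result of \cite{BP} to interacting bosons, and Dawar, Severini and Zapata \cite{DSZ} restated that of \cite{AIP} in counting logic. More recently, Gai \emph{et al.} \cite{Gai} replaced $2k$-WL by a weaker local variant, which still colors $2k$-tuples, and showed that it also determines invariants built from the eigenprojections. Kasture \emph{et al.} \cite{Kasture} compared the output distributions of $k$-particle quantum walks with the WL hierarchy. To our knowledge, the dimension that the spectrum actually requires had not been found.

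Our first result lowers the dimension by two.

\begin{thm}\label{upper}
Let $k\geq2$. Two graphs that the $(2k-2)$-dim WL algorithm does not distinguish have cospectral $k$-th symmetric powers.
\end{thm}

The case $k=2$ contains the theorem of \cite{AGRR} on strongly regular graphs. It also covers, for instance, distance-regular graphs with the same intersection array. Our second result shows that Theorem \ref{upper} is optimal for every $k$, even when $k$ is proportional to the number of vertices.

\begin{thm}\label{lower}
There is an absolute constant $c$ with the following property. For all $k\geq2$ and $n\geq ck$ there are $n$-vertex graphs $G$ and $H$, of maximum degree at most $16$, such that
\begin{enumerate}
\item the $(2k-3)$-dim WL algorithm does not distinguish $G$ from $H$;
\item $G^{\{j\}}$ and $H^{\{j\}}$ are not cospectral for any $j$ with $k\leq j\leq n-k$.
\end{enumerate}
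If $k\geq3$, then $G^{\{j\}}$ and $H^{\{j\}}$ are cospectral for all the remaining values of $j$.
\end{thm}

Let $d(n,k)$ be the least $d\geq1$ such that $d$-WL determines the spectrum of the $k$-th symmetric power on $n$-vertex graphs. The two theorems give
$$
d(n,k)=2k-2 \qquad\text{for } 2\leq k\leq n/c .
$$
They also give $d(n,k)=\Theta(\min(k,n-k))$ for all $1\leq k\leq n-1$: use the isomorphism $G^{\{k\}}\cong G^{\{n-k\}}$, and for $n/c<k\leq n/2$ use the pair that Theorem \ref{lower} provides for $\lfloor n/c\rfloor$. The exact formula cannot extend to all $k\leq n/2$, since dimension $n/2+O(1)$ separates all non-isomorphic $n$-vertex graphs \cite{PVV}.

The saving of two dimensions is special to the adjacency matrix. For a graph $X$ with adjacency matrix $A_X$ and diagonal degree matrix $\Delta_X$, put $L_s(X)=A_X+s\Delta_X$. Thus $-L_{-1}$ is the Laplacian and $L_1$ is the signless Laplacian.

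\begin{thm}\label{laplacian}
Let $k\geq1$ and let $s\neq0$ be real. The spectrum of $L_s(G^{\{k\}})$ is determined by the $2k$-dim WL algorithm. For every $n\geq ck$, it is not determined on $n$-vertex graphs by the $(2k-1)$-dim WL algorithm.
\end{thm}

The first assertion is a routine variant of \cite{AIP}, and the new part is the second. We do not settle whether the spectra of all the symmetric powers, taken together, determine a graph.

We expand spectral moments in homomorphism counts and find the largest treewidth that survives cancellation. This way of computing a WL dimension rests on \cite{Dvorak,DGR,Roberson,Neuen}. It was developed for graph motif parameters by Neuen \cite{Neuen} and by Lanzinger and Barcel\'o \cite{LB}, and applied to line graphs by Kunisky and Sawczuk \cite{KS}. Our task is to bound the treewidth, to control the signs, and to build extremal graphs of linear size.

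In Section \ref{powers} we express the moments of $G^{\{k\}}$ through diagrams. Section \ref{WL} collects what we need on the WL algorithm and the Cai-F\"urer-Immerman graphs. Section \ref{square} treats the symmetric square, where the idea of the upper bound is easiest to see, and Section \ref{general} proves Theorem \ref{upper}. Section \ref{walks} gives a criterion for symmetric powers not to be cospectral, and Section \ref{base} constructs the graphs to which we apply it. Theorems \ref{lower} and \ref{laplacian} are proved in Section \ref{proofs}, where we also note that Theorem \ref{upper} has no converse.

\section{Powers of graphs}\label{powers}

Graphs are finite and simple, while multigraphs may have loops and parallel edges. We write $\hom(F,G)$ for the number of homomorphisms from a multigraph $F$ to a graph $G$. It is zero if $F$ has a loop, and parallel edges do not affect it. The treewidth $\tw(F)$ and the pathwidth of $F$ are those of its underlying simple graph.

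Let $G$ have vertex set $V$ and adjacency matrix $A$, and let $n=|V|$. The vertices of $G^{\{k\}}$ are the $k$-subsets of $V$, two of them being adjacent when their symmetric difference is an edge. Complementation gives $G^{\{k\}}\cong G^{\{n-k\}}$. The \emph{restricted power} $G^{(k)}$ is the labelled version. Its vertices are the $k$-tuples with distinct entries, and an edge moves one entry along an edge of $G$.

We use the following matrices, indexed by $V^k$.
\begin{itemize}
\item $M_i(x,y)$ equals $A(x_i,y_i)$ if $x_l=y_l$ for all $l\neq i$, and is $0$ otherwise.
\item For $i\neq j$, the matrices $E_{ij}$, $R_{ij}$ and $D_i$ are diagonal. Their entries at $x$ are, respectively, the indicator of $x_i=x_j$, the number $A(x_i,x_j)$, and the degree of $x_i$.
\item For $\theta\in S_k$, $P_\theta(x,y)$ equals $1$ if $x_l=y_{\theta(l)}$ for all $l$, and is $0$ otherwise.
\end{itemize}
Put
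$$
\Pi=\prod_{i<j}(I-E_{ij}),\qquad T_s=\sum_i M_i+s\sum_i D_i-s\sum_{i\neq j}R_{ij}.
$$
The next formula is the passage to the quotient used in \cite{AGRR,AIP}.

\begin{prop}\label{trace}
For all $r\geq0$ and all real $s$,
$$
\Tr L_s(G^{\{k\}})^r=\frac1{k!}\sum_{\theta\in S_k}\Tr\big((\Pi T_s)^r\,\Pi P_\theta\big).
$$
\end{prop}

\textit{Proof:}
The matrix $\Pi$ projects onto the tuples with distinct entries, and on these tuples $\Pi T_s\Pi$ is $L_s(G^{(k)})$. This matrix commutes with every $P_\theta$. Its restriction to the $S_k$-invariant functions is $L_s(G^{\{k\}})$, and $\frac1{k!}\sum_\theta P_\theta$ projects onto those functions. \qed

\medskip
Expanding the products, we obtain a linear combination of traces $\Tr(wP_\theta)$, with coefficients independent of $G$. Here $w$ is a word with exactly $r$ letters of the kinds $M$, $D$, $R$ and any number of letters $E$. If $s=0$, only $M$ and $E$ occur.

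Each such trace is a homomorphism count. Place $k$ particles on $k$ new vertices and read $w$ from left to right.
\begin{itemize}
\item For $M_i$, join a new vertex to the position of particle $i$ and move the particle there.
\item For $D_i$, attach a new pendant vertex to the position of particle $i$.
\item For $R_{ij}$, add an edge between the positions of particles $i$ and $j$.
\item For $E_{ij}$, identify these two positions.
\end{itemize}
At the end, identify the final position of each particle $l$ with the initial position of particle $\theta(l)$. We call the resulting multigraph $F(w,\theta)$ the \emph{diagram} of $(w,\theta)$. It has $r$ edges, and writing out the matrix product gives
$$
\Tr(wP_\theta)=\hom(F(w,\theta),G).
$$

A word that contains a letter $E$ can be \emph{rotated} so as to begin with it. Indeed,
$$
\Tr(uE_{ij}vP_\theta)=\Tr(E_{ij}vu'P_\theta),
$$
where $u'=P_\theta uP_\theta^{-1}$ is the word $u$ with its indices renamed.

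\begin{prop}\label{width}
Every diagram on $k$ particles has pathwidth at most $2k$. If $w$ begins with a letter $E$, then $F(w,\theta)$ has pathwidth at most $2k-1$.
\end{prop}

\textit{Proof:}
Carry out the construction with an auxiliary edge in place of each identification. The diagram is a minor of the result. For each letter, form a bag from the initial positions, the current positions, and the new vertex if there is one. Add a last bag with the initial and final positions. This is a path decomposition with bags of size at most $2k+1$. If $w$ begins with $E_{ij}$, we make that one identification at the outset, and then there are only $k-1$ initial positions. \qed

\section{The Weisfeiler-Lehman algorithm}\label{WL}

We number the dimensions as in \cite{AIP,CFI}. The $d$-WL algorithm first colors each $d$-tuple of vertices by its ordered isomorphism type. In each round it refines the color of a tuple by a multiset with one element for each vertex $v$. This element lists the type of the tuple extended by $v$ and the colors of the $d$ tuples obtained by substituting $v$ for one entry. We write $G\equiv_dH$ if the two graphs have the same multiset of colors in every round. We use the algorithm only through the following result.

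\begin{thm}[Dvo\v r\'ak \cite{Dvorak}; see also \cite{DGR}]\label{dvorak}
For $d\geq1$, we have $G\equiv_dH$ if and only if $\hom(F,G)=\hom(F,H)$ for every graph $F$ of treewidth at most $d$.
\end{thm}

We recall the construction of Cai, F\"urer and Immerman \cite{CFI}, in the form used in \cite{Roberson,Neuen}. Let $B$ be a connected graph with at least one edge, fix a vertex $b_0$, and let $\varepsilon\in\{0,1\}$. The vertices of $B_\varepsilon$ are the pairs $(b,\alpha)$, where $b\in V(B)$ and $\alpha$ is an $\mathbb F_2$-valued function on the edges at $b$. The sum of the values of $\alpha$ must be $\varepsilon$ if $b=b_0$, and $0$ otherwise. Two pairs $(b,\alpha)$ and $(b',\alpha')$ are adjacent when $bb'$ is an edge of $B$ on which $\alpha$ and $\alpha'$ agree.

If $B$ has maximum degree at most $4$, then $B_0$ and $B_1$ have at most $8|V(B)|$ vertices and maximum degree at most $16$. Adding isolated vertices until both have $n$ vertices, we obtain the \emph{CFI pair $(G_0,G_1)$ of order $n$ over $B$}.

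\begin{prop}\label{cfi}
Let $(G_0,G_1)$ be a CFI pair over $B$.
\begin{enumerate}
\item If $\tw(B)>d\geq1$, then $G_0\equiv_dG_1$.
\item Let $F$ be a multigraph with at most $|E(B)|$ edges. Then $\hom(F,G_0)\neq\hom(F,G_1)$ if and only if deleting the isolated vertices of $F$ leaves a copy of $B$.
\end{enumerate}
\end{prop}

\textit{Proof:}
Each isolated vertex of $F$ multiplies $\hom(F,G_\varepsilon)$ by $n$, and the other vertices of $F$ must be mapped into $B_\varepsilon$. So it suffices to consider $B_0$ and $B_1$, and multigraphs $F$ without isolated vertices. The first assertion is then \cite[Theorem 4.2 and Lemma 4.4]{Neuen}. The second is a special case of \cite[Theorem 3.13]{Roberson}, and we include the argument.

Fix a homomorphism $\varphi:F\to B$. Its lifts to $B_\varepsilon$ are the solutions of a linear system over $\mathbb F_2$ in the unknowns $\alpha_v(e)$, where $v\in V(F)$ and $e$ is an edge at $\varphi(v)$. There is a parity equation for each vertex of $F$ and an agreement equation for each edge. The system is homogeneous for $\varepsilon=0$. For $\varepsilon=1$ it has the same number of solutions, unless the equations of some sets $U\subseteq V(F)$ and $K\subseteq E(F)$ add up to $0=1$, in which case it has none.

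Suppose that such $U$ and $K$ exist. For each $v$ and each edge $e$ at $\varphi(v)$, the number of edges of $K$ at $v$ that map to $e$ is odd exactly when $v\in U$. Hence
$$
|U\cap\varphi^{-1}(b)|\equiv|K\cap\varphi^{-1}(e)| \pmod 2
$$
whenever $b$ is an end of $e$. The left side is odd for $b=b_0$, so by connectivity all these numbers are odd. Since $F$ has at most $|E(B)|$ edges, $\varphi$ is bijective on edges. Each fiber $\varphi^{-1}(b)$ contains a vertex of $U$, and this vertex meets the preimages of all the edges at $b$. Any other vertex of the fiber would be isolated. Thus $\varphi$ is an isomorphism.

Conversely, if $\varphi$ is an isomorphism and $\varepsilon=1$, the sum of all the equations is $0=1$. \qed

\section{The symmetric square and the $2$-WL refinement}\label{square}

We first look at two particles, with $s=0$. A word without $E=E_{12}$ has a union of cycles as its diagram. Any other word can be rotated to begin with $E$. Since $M_1$ and $M_2$ commute and $P_\theta E=E$, its trace has the form
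$$
\Tr\big(E\,M_1^{a_1}M_2^{b_1}\,E\cdots M_1^{a_m}M_2^{b_m}\,E\big)
=\Tr\prod_{t=1}^m\big(A^{a_t}\circ A^{b_t}\big),
$$
where $\circ$ is the entrywise product. The right side counts homomorphisms from a cycle in which each edge has been replaced by two parallel paths. Such a multigraph has treewidth at most $2$, so Theorem \ref{dvorak} gives the case $k=2$ of Theorem \ref{upper}. Entrywise products arise in the same way in the treatment of strongly regular graphs in \cite{AGRR}.

The point is that the positions need to be recorded only at collisions, and at a collision two of them coincide.

\section{Spectra of $k$-th symmetric powers}\label{general}

With more particles, we postpone the moves of each particle until its next collision.

\begin{prop}\label{lazy}
Let $k\geq2$, let $w$ be a word in the letters $M_i$ and $E_{ij}$, and let $\theta\in S_k$. There is a multigraph $F$ with $\tw(F)\leq2k-2$ such that $\Tr(wP_\theta)=\hom(F,G)$ for every graph $G$.
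\end{prop}

\textit{Proof:}
If $w$ has no letter $E$, its diagram is a disjoint union of possibly degenerate cycles, and has treewidth at most $2$. Otherwise, rotate $w$ so that it begins with a letter $E$. The matrices $M_l$ commute with each other, and $M_l$ commutes with $E_{ij}$ when $l\notin\{i,j\}$. Pushing the letters $M$ to the right, we may assume that
$$
w=E_{i_0j_0}\,\prod_{t=1}^m\big(M_{i_t}^{a_t}M_{j_t}^{b_t}E_{i_tj_t}\big)\;M_1^{c_1}\cdots M_k^{c_k},
$$
with nonnegative exponents.

We build a multigraph $F'$ whose edges have lengths. Start with a $k$-tuple $x^0$ of vertices whose only coincidence is $x^0_{i_0}=x^0_{j_0}$. For $t=1,\dots,m$, add a vertex $v_t$. Join it to $x^{t-1}_{i_t}$ by an edge of length $a_t$, and to $x^{t-1}_{j_t}$ by an edge of length $b_t$. Let $x^t$ be $x^{t-1}$ with both of these entries replaced by $v_t$. Finally, for each $l$, join $x^m_l$ to $x^0_{\theta(l)}$ by an edge of length $c_l$. Then
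\begin{equation}\label{lengths}
\Tr(wP_\theta)=\sum_{f:V(F')\to V}\ \prod_{e=uv\in E(F')}A^{\mathrm{length}(e)}\big(f(u),f(v)\big).
\end{equation}

Every tuple $x^t$ has at most $k-1$ distinct entries. For $1\leq t\leq m$, form a bag from $v_t$ and the entries of $x^0$ and $x^{t-1}$. Form a last bag from the entries of $x^0$ and $x^m$. Every edge lies in a bag, and every vertex lies in an interval of bags. The bags have at most $2k-1$ elements, so $\tw(F')\leq2k-2$.

Obtain $F$ from $F'$ by replacing each edge of length $a\geq1$ with a path of $a$ edges, and then contracting the edges of length $0$. The right side of (\ref{lengths}) is $\hom(F,G)$. Subdividing the edges of a multigraph gives treewidth at most the maximum of $2$ and the original treewidth, and contraction does not increase treewidth. Hence $\tw(F)\leq2k-2$. \qed

\medskip
\textit{Proof of Theorem \ref{upper}:}
Suppose that $G\equiv_{2k-2}H$. By Proposition \ref{lazy} and Theorem \ref{dvorak}, each term in the expansion of Proposition \ref{trace} with $s=0$ has the same value for $G$ and $H$. So $\Tr A_{G^{\{k\}}}^r=\Tr A_{H^{\{k\}}}^r$ for all $r$, and the spectra coincide. \qed

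\medskip
Taking only $\theta=\mathrm{id}$ shows that $G^{(k)}$ and $H^{(k)}$ are cospectral as well.

\section{Closed walks of all symmetric powers}\label{walks}

For the lower bound we need an expansion whose signs can be controlled. We treat all numbers of particles at once, through the polynomial
$$
Z_r(G)=\sum_{j=0}^n z^j\,\Tr A_{G^{\{j\}}}^r ,
$$
and we expand it in cumulants, as in the linked cluster method of statistical mechanics \cite{Wortis}.

Let $\Omega=\{1,\dots,r\}\times\{-,+\}$. We regard $(t,-)$ as the departure and $(t,+)$ as the arrival of the $t$-th move, and we order $\Omega$ by
$$
(1,-)<(1,+)<(2,-)<\cdots<(r,+).
$$
The \emph{pattern} of a subset $J\subseteq\Omega$ is the sequence of its signs. With $q=z/(1+z)$, put $\mu(\emptyset)=1$ and, for $J\neq\emptyset$,
$$
\mu(J)=\begin{cases}
q&\text{if the pattern of $J$ is }{-}{+}{-}{+}\cdots{-}{+},\\
1-q&\text{if the pattern of $J$ is }{+}{-}{+}{-}\cdots{+}{-},\\
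0&\text{otherwise.}
\end{cases}
$$
Define $\kappa(J)$ for nonempty $J$ recursively, by
\begin{equation}\label{cumulant}
\mu(J)=\sum_{\pi}\ \prod_{J'\in\pi}\kappa(J'),
\end{equation}
where $\pi$ runs over the partitions of $J$. For a partition $\pi$ of $\Omega$, let $F_\pi$ be the multigraph whose vertices are the blocks of $\pi$ and whose $t$-th edge joins the blocks of $(t,-)$ and $(t,+)$. It has $r$ edges and no isolated vertex.

\begin{prop}\label{cluster}
For every $n$-vertex graph $G$,
$$
Z_r(G)=(1+z)^n\sum_{\pi}\hom(F_\pi,G)\prod_{J\in\pi}\kappa(J),
$$
where $\pi$ runs over the partitions of $\Omega$.
\end{prop}

\textit{Proof:}
A closed walk of length $r$ in a symmetric power is given by its initial set and a map $f:\Omega\to V$ with $f(t,-)$ adjacent to $f(t,+)$ for all $t$. These data define a closed walk exactly when the following holds at every vertex $v$ in the image of $f$. The pattern of $f^{-1}(v)$ is ${-}{+}\cdots{-}{+}$ if $v$ is initially occupied, and ${+}{-}\cdots{+}{-}$ if it is not. A vertex outside the image may be occupied or not. Giving weight $z$ to each initially occupied vertex, we get
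$$
Z_r(G)=(1+z)^n\sum_f\prod_{v\in V}\mu(f^{-1}(v)).
$$
By (\ref{cumulant}), the product equals the sum of $\prod_{J\in\pi}\kappa(J)$ over the partitions $\pi$ of $\Omega$ on whose blocks $f$ is constant. For fixed $\pi$, the number of such maps $f$ is $\hom(F_\pi,G)$. \qed

\medskip
By induction, $\kappa(J)=0$ unless $J$ has equally many signs of each kind. So $\kappa=\mu$ on sets of two elements. On a balanced set of four elements, $\kappa$ is $\mu$ minus the contributions of the two partitions into balanced pairs. This gives:
\begin{equation}\label{table}
\begin{array}{c|c|c}
\text{pattern}&\kappa&(1+z)^2\kappa\\ \hline
{-}{+}{-}{+}&q-q^2-q(1-q)&0\\
{+}{-}{+}{-}&(1-q)-(1-q)^2-q(1-q)&0\\
{+}{+}{-}{-}&-2(1-q)^2&-2\\
{-}{+}{+}{-},\quad{+}{-}{-}{+}&-2q(1-q)&-2z\\
{-}{-}{+}{+}&-2q^2&-2z^2
\end{array}
\end{equation}
All the nonzero entries of the last column have the same sign. This is what prevents cancellation in the next result.

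\begin{prop}\label{criterion}
Let $B$ be a connected $4$-regular graph on $\{1,\dots,N\}$. Suppose that $B$ has an orientation with all indegrees and outdegrees equal to $2$, in which exactly $k$ arcs go from a larger vertex to a smaller one. Let $(G_0,G_1)$ be the CFI pair of order $n\geq8N$ over $B$. Then $G_0^{\{j\}}$ and $G_1^{\{j\}}$ are not cospectral for any $j$ with $k\leq j\leq n-k$.
\end{prop}

\textit{Proof:}
Take $r=2N=|E(B)|$. By Proposition \ref{cfi}, the number $\delta=\hom(B,G_0)-\hom(B,G_1)$ is nonzero, and only the partitions with $F_\pi\cong B$ contribute to $Z_r(G_0)-Z_r(G_1)$. Each of these has $N$ blocks of four elements. By Proposition \ref{cluster} and (\ref{table}),
\begin{equation}\label{difference}
Z_r(G_0)-Z_r(G_1)=\delta\,(-2)^N(1+z)^{n-2N}\,g(z),
\end{equation}
where $g$ is a polynomial with nonnegative coefficients. Each such partition contributes to $g$ either zero or a power of $z$.

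We exhibit one that contributes $z^k$. Number the arcs so that the two arcs entering $v$ receive $2v-1$ and $2v$. Put $(t,-)$ in the block of the tail of arc $t$, and $(t,+)$ in the block of its head. Then $F_\pi\cong B$. In the block of $v$, the departure along an arc $v\to u$ comes before both arrivals if $u<v$, and after both if $u>v$. So the pattern of this block is ${+}{+}{-}{-}$, ${-}{+}{+}{-}$ or ${-}{-}{+}{+}$, according as $0$, $1$ or $2$ arcs go from $v$ to a smaller vertex. By (\ref{table}), the contribution is $z^k$.

Therefore $z^j$ has a nonzero coefficient in (\ref{difference}) for $k\leq j\leq k+n-2N$. This includes all $j$ with $k\leq j\leq n/2$, and complementation gives the rest. \qed

\medskip
For example, orient $K_5$ by $t\to t+1$ and $t\to t+2$ modulo $5$. Three arcs go downwards, and $\tw(K_5)=4$. So the two CFI graphs over $K_5$, which have $40$ vertices, are not distinguished by $3$-WL, and their symmetric cubes are not cospectral.

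\section{Base graphs of linear size}\label{base}

We now need a graph $B$ as in Proposition \ref{criterion}, with $O(k)$ vertices and treewidth at least $2k-2$. We will connect disjoint cycles by a linear number of edges, so that the treewidth is at least twice the number of cycles.

A \emph{network} on $p$ wires is a sequence of transpositions of $[p]=\{1,\dots,p\}$. It is \emph{transitive} if, for any $S,T\subseteq[p]$ of equal size, some subsequence carries $S$ to $T$. The next construction is modelled on recursive superconcentrators \cite{Pippenger}. Its first step, which swaps misplaced items along an expander, is borrowed from oblivious compaction \cite{Asharov}. For us it is essential that no extra wires are used.

\begin{prop}\label{network}
For every $p\geq1$ there is a transitive network on $p$ wires of length at most $872p$.
\end{prop}

\textit{Proof:}
For $p\leq14$, list all the transpositions, and use any perfect matching between $S\setminus T$ and $T\setminus S$. Let $p\geq15$, and put $m=\lfloor p/4\rfloor\geq p/5$, $P=[m]$ and $Q=[p]\setminus P$. We need two auxiliary graphs.

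The first is a graph $X$ on $[p]$, with at most $200p$ edges, in which any two disjoint sets of size at least $p/10$ are joined by an edge. Choose $200p$ independent uniform pairs in $[p]^2$ and discard the loops. The probability of failure is at most $3^p(1-1/100)^{200p}<1$.

The second is a bipartite graph $X'$ between $Q$ and $P$, with at most $9p$ edges, in which every subset of $Q$ of size at most $m/2$ can be matched into $P$. Let each element of $Q$ choose $9$ independent uniform neighbors in $P$. By Hall's theorem, the probability of failure is at most
$$
\sum_{1\leq j\leq m/2}\binom pj\binom mj\Big(\frac jm\Big)^{9j}
\leq\sum_{1\leq j\leq m/2}\Big(e^2\,\frac pm\Big(\frac jm\Big)^7\Big)^j
\leq\sum_{j\geq1}\Big(\frac{5e^2}{128}\Big)^j<1 .
$$

By induction there is a transitive network $\mathcal N'$ on $P$ of length at most $872m$. Regard the edges of $X$ and $X'$ as transpositions, in any order, and take the concatenation
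$$
X,\ \mathcal N',\ X',\ \mathcal N',\ X',\ \mathcal N' .
$$
Its length is at most $218p+3\cdot872m\leq872p$.

To check transitivity, put particles on the wires of $S$. Apply a maximal matching of $X$ between $S\setminus T$ and $T\setminus S$, and call the new occupied set $S'$. The sets $S'\setminus T$ and $T\setminus S'$ have equal size and no edge of $X$ joins them. So each has fewer than $p/10\leq m/2$ elements. A permutation carries $S'$ to $T$ exactly when it does so for their complements, so we may assume that $|S'\cap P|\leq m/2$. Put
$$
Q_1=(S'\setminus T)\cap Q,\qquad Q_2=(T\setminus S')\cap Q .
$$

Match $Q_1$ into $P$. The first copy of $\mathcal N'$ can vacate the partners of $Q_1$, because $|S'\cap P|+|Q_1|\leq m$. The first copy of $X'$ then moves the particles of $Q_1$ into $P$. The occupied wires of $Q$ are now those of $(T\cap Q)\setminus Q_2$, so $P$ holds $|T\cap P|+|Q_2|$ particles. Match $Q_2$ into $P$. The second copy of $\mathcal N'$ fills the partners of $Q_2$, and the second copy of $X'$ moves these particles to $Q_2$. The last copy of $\mathcal N'$ arranges the remaining ones on $T\cap P$. \qed

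\medskip
Fix such a network $\mathcal N$. We define a graph $Y_p$ by a cyclic list of vertices with labels in $[p]$. For $g=1,\dots,100$, first list a set $T_g$ of $p$ \emph{terminals}, one with each label. Then, for each transposition $(i\,j)$ of $\mathcal N$ in turn, list two vertices labelled $i$ and $j$, and join them by an edge, which we call a \emph{rung}. Finally, join every vertex to the next vertex with the same label in the cyclic list. The graph $Y_p$ is connected, its degrees are $2$ or $3$, and it has at most $174500p$ vertices.

Two distinct sets $T_g$ and $T_h$ bound two \emph{segments} of the cyclic list, each of which is taken to include $T_g$ and $T_h$. Transitivity has the following consequence.
\begin{quote}
$(*)$ In either segment, any subset of $T_g$ is linked to any subset of $T_h$ of the same size by vertex-disjoint paths, which meet $T_g\cup T_h$ only at their ends.
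\end{quote}
Indeed, choose a suitable subsequence in one copy of $\mathcal N$, and discard the transpositions that leave the current set unchanged. Each remaining one moves a particle across a rung to an empty wire, so the trajectories of the particles are disjoint.

\begin{prop}\label{treewidth}
For every $p\geq1$, we have $\tw(Y_p)\geq2p$.
\end{prop}

\textit{Proof:}
Let $C$ be a set of vertices, and let $\partial C$ be the set of vertices outside $C$ with a neighbor in $C$. We claim that
\begin{equation}\label{small}
\begin{array}{c}
\text{if $|\partial C|<2p$ and $C$ has at most $50p$ terminals,}\\
\text{then $C$ has at most $14\,|\partial C|$ terminals.}
\end{array}
\end{equation}
Put $x_g=|T_g\cap C|$ and $y_g=p-x_g$. Call $T_g$ \emph{high} if $x_g>p/2$, and \emph{low} otherwise. By $(*)$, each segment between $T_g$ and $T_h$ contains $\min(x_g,y_h)$ disjoint paths from $T_g\cap C$ to $T_h\setminus C$. Every such path meets $\partial C$.

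First, a segment that contains three high sets and three low sets contains at least $p$ vertices of $\partial C$. To see this, compare the positions of the second high set and the second low set. Reading the segment in a suitable direction, we find two high sets $T_a,T_b$ followed by two low sets $T_{a'},T_{b'}$. Take $y_b$ paths from $T_a$ to $T_b$, then $\min(x_b,y_{a'})$ paths from $T_b$ to $T_{a'}$, and then $x_{a'}$ paths from $T_{a'}$ to $T_{b'}$. All of them begin in $C$ and end outside $C$, so the three families are disjoint. Their total number is
$$
y_b+\min(x_b,y_{a'})+x_{a'}\geq p .
$$

Next, there cannot be both six high sets and six low sets. Otherwise, select six of each and slide a window of six consecutive selected sets around the cycle. The number of high sets in the window has average $3$ and changes by at most one at each step, so at some point it equals $3$. That window and its complement span two disjoint segments, each with three high and three low sets. This gives $|\partial C|\geq2p$.

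Suppose that at most five sets are high. For each $g$, some $T_h$ among $T_{g+1},\dots,T_{g+6}$ is low, with indices modulo $100$. The segment from $T_g$ to $T_{g+6}$ therefore contains at least $\min(x_g,y_h)\geq x_g/2$ vertices of $\partial C$. A vertex lies in at most seven of these segments, so $\sum_gx_g\leq14|\partial C|$. If instead at most five sets are low, the same argument gives $\sum_gy_g\leq14|\partial C|<28p$, and then $C$ has more than $72p$ terminals. This proves (\ref{small}).

Now suppose that $Y_p$ has a tree decomposition with bags of size at most $2p$. We may assume that no bag contains another. By the usual centroid argument, there is a bag $W$ such that each component $C$ of $Y_p-W$ has at most half of the $100p$ terminals. The set $\partial C$ lies in the intersection of $W$ with an adjacent bag, so $|\partial C|<2p$. Each vertex of $W$ is adjacent to at most three components. Counting terminals with (\ref{small}), we get
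$$
100p\leq|W|+14\sum_C|\partial C|\leq2p+14\cdot3\cdot2p=86p,
$$
a contradiction. \qed

\section{Proofs of Theorems \ref{lower} and \ref{laplacian}}\label{proofs}

We take $c=3\cdot10^6$, with no attempt to optimize it.

\medskip
\textit{Proof of Theorem \ref{lower}:}
For $k=2$, take a hexagon and a disjoint pair of triangles, each with $n-6$ isolated vertices. These are not distinguished by $1$-WL. All the symmetric powers of the first graph are bipartite. For $2\leq j\leq n-2$, the $j$-th symmetric power of the second contains a triangle. So these powers are not cospectral.

Let $k\geq3$ and $p=k-1$. Take the cyclic list that defines $Y_p$. Wherever two consecutive vertices have the same label, insert between them a new vertex with a different label. Number the resulting list $1,\dots,N$, so that $N\leq349000p$ and $8N\leq ck$. Define an oriented graph $B$ by drawing two arcs from each vertex: one to its successor in the cyclic list, and one to the next vertex with the same label.

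The arcs of the first kind form a Hamiltonian cycle and join different labels. Those of the second kind form $p$ disjoint cycles, each of length at least $100$, and join equal labels. So $B$ is simple, connected and $4$-regular, with all indegrees and outdegrees equal to $2$. Each of these $p+1=k$ cycles has exactly one arc from a larger vertex to a smaller one.

The ends of each rung are still consecutive in the list, so $B$ contains a subdivision of $Y_p$. By Proposition \ref{treewidth}, $\tw(B)\geq2k-2$. Let $(G,H)$ be the CFI pair of order $n$ over $B$. Proposition \ref{cfi} gives $G\equiv_{2k-3}H$, and Proposition \ref{criterion} gives the second assertion.

It remains to treat the other values of $j$. The graphs themselves are cospectral, because cycles have treewidth at most $2\leq 2k-3$. For $2\leq j<k$, Theorem \ref{upper} applies because $2j-2\leq2k-3$. The values $j>n-k$ follow by complementation. \qed

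\medskip
\textit{Proof of Theorem \ref{laplacian}:}
The first assertion follows from Propositions \ref{trace} and \ref{width} and Theorem \ref{dvorak}.

For the second, let $B=Y_k$ and $r=|E(B)|$, and let $(G_0,G_1)$ be the CFI pair of order $n$ over $B$. Since $\tw(B)\geq2k$, we have $G_0\equiv_{2k-1}G_1$. We compare the expansions of $\Tr L_s(G_0^{\{k\}})^r$ and $\Tr L_s(G_1^{\{k\}})^r$ given by Proposition \ref{trace}.

The terms that contain a letter $E$ agree, by rotation and Proposition \ref{width}. The other terms are those of $\frac1{k!}\sum_\theta\Tr(T_s^rP_\theta)$. By Proposition \ref{cfi}, such a term contributes to the difference only if its diagram $F(w,\theta)$ is $B$ together with isolated vertices. Consider a term of this kind.

The word $w$ has no letter $D$, because $B$ has no vertex of degree one. Moreover, every cycle of $\theta$ contains a particle that moves. Otherwise the particles of that cycle would share a single vertex of the diagram. Deleting this vertex would leave a diagram on at most $k-1$ particles, and Proposition \ref{width} would give $\tw(B)\leq2k-1$.

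It follows that the diagram has no isolated vertex, and that it has one vertex for each letter $M$. So $w$ has exactly $\rho=|E(B)|-|V(B)|$ letters $R$. Every such term therefore contributes the same nonzero amount,
$$
\frac{(-s)^\rho}{k!}\,\big(\hom(B,G_0)-\hom(B,G_1)\big).
$$
At least one such term exists. Take $\theta=\mathrm{id}$ and read the list that defines $Y_k$, writing $M_i$ for each vertex labelled $i$, and $R_{ij}$ just after the two ends of each rung with labels $i,j$. Hence the $r$-th moments differ. \qed

\medskip
Finally, known results on pathwidth show that Theorem \ref{upper} has no converse in any dimension.

\begin{prop}\label{converse}
For every $k$ there are two graphs that are distinguished by $1$-WL and whose $j$-th symmetric powers are cospectral for all $j\leq k$.
\end{prop}

\textit{Proof:}
Let $B$ be a tree of pathwidth greater than $2k$. By Proposition \ref{cfi}, $\hom(B,B_0)\neq\hom(B,B_1)$, so $1$-WL distinguishes $B_0$ from $B_1$. On the other hand, any graph $F$ with $\hom(F,B_0)\neq\hom(F,B_1)$ has pathwidth at least that of $B$, by \cite[Theorem 3.13]{Roberson} and \cite[Section 4.2]{NS}. The claim now follows from Propositions \ref{trace} and \ref{width}. \qed

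\medskip
Thus, for $k\geq2$, the spectrum of the $k$-th symmetric power is incomparable with $d$-WL when $1\leq d\leq2k-3$, and strictly weaker than $d$-WL when $d\geq2k-2$.

\end{document}
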